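\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand*\n{\mathsf n}
\newcommand*\m{\mathsf m}
\newcommand*\vi{\mathsf i}
\newcommand*\vj{\mathsf j}
\newcommand*\vx{\mathsf x}
\newcommand*\Lits{\mathcal L}
\newcommand*\strat{\mathfrak S}
\newcommand*\SchDP{\textsc{dpll}$^\star$}
\newcommand*\Op{\mathbin{\vartriangle}}
\DeclareMathOperator*\bigOp{\Delta}

\begin{document}
\title{A Short Termination Proof\\ for Regularly Nested Schemata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An iterated schema denotes a sequence of propositional formulae by means of connectives such as $\bigwedge_{\vi=1}^{\n}$ and $\bigvee_{\vi=1}^{\n}$, where $\n$ is a parameter. Aravantinos, Caferra and Peltier showed that their procedure \SchDP{} terminates on \emph{regularly nested} schemata, whose satisfiability is therefore decidable. Their proof follows every subformula through the derivation. We give a short, self-contained proof that follows a single integer instead: no rule increases the number of iterations plus the number of alternations between conjunction and disjunction along a path of the formula. A change of variable and the pigeonhole principle then give termination. The argument does not require the iterations to have the same bounds.
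\end{abstract}

\section{Introduction}
The schema
\begin{equation}\label{eq:example}
  \bigwedge_{\vi=1}^{\n}\Big(P_\vi\vee\bigvee_{\vj=1}^{\n}Q_\vj\Big)\ \wedge\ \n\geq1
\end{equation}
stands for one propositional formula for each value of $\n$. To reason about all of them at once, one can detach the last term of each iteration, branch on the atoms $P_\n$ and $Q_\n$ that appear, simplify, and start again. A branch is abandoned when it repeats an earlier problem with $\n-d$ in place of $\n$. This is how the procedure \SchDP{} of Aravantinos, Caferra and Peltier \cite{nested} works. When iterations are nested it is not obvious that a repetition must occur, since unfolding an outer iteration makes new copies of the inner ones.

The main theorem of \cite{nested} states that a strategy $\strat$ for \SchDP{} terminates on every \emph{regularly nested} schema. Its proof introduces a second calculus that traces the positions of subformulae, and develops a theory of sets that are finite up to a shift, including a product theorem. It then runs a structural induction over the transformations that a traced subformula can undergo, and a separate analysis of six kinds of constraints. Decidability has since been obtained by another route \cite{jair}, but we know of no other proof of the termination theorem.

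We keep the outline of \cite{nested}: we examine the nodes that precede an unfolding phase, and discard their old literals and constraints. The machinery above is replaced by two observations.
\begin{itemize}
\item Unfolding a $\bigwedge$ only creates a $\wedge$, and unfolding a $\bigvee$ only creates a $\vee$. So formulae get wider but gain no alternation, and their width is bounded once repeated operands are deleted.
\item When indices are measured from the current upper bound of the iterations, everything that is not discarded ranges over a finite set, in the ordinary sense.
\end{itemize}
No result of \cite{nested} is used. The same proof covers \emph{broadly aligned} schemata, for which \cite{nested} gives a sketch.

Section \ref{sec:schemata} recalls schemata and Section \ref{sec:procedure} the procedure. The proof is in Section \ref{sec:termination}. Section \ref{sec:conclusion} discusses related work, and Appendix \ref{sec:example} runs the procedure on (\ref{eq:example}).

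\section{Schemata of Propositional Formulae}\label{sec:schemata}
We only define the schemata that are needed here. In the terminology of \cite{nested} they are monadic and translated, and have a single parameter $\n$.

An \emph{expression} is an integer $c$ or a sum $\vx+c$, where $\vx$ is an integer variable. A \emph{constraint} is a first-order formula over $\mathbb Z$ whose atoms are equalities or inequalities between expressions. \emph{Patterns} are built from $\top$, $\bot$ and literals $P_e$, $\neg P_e$ (the expression $e$ is the \emph{index}) with $\wedge$, $\vee$ and \emph{iterations} $\bigwedge_{\vi|D}\pi$, $\bigvee_{\vi|D}\pi$. An iteration binds $\vi$, and its \emph{domain} $D$ is a constraint confining $\vi$ to a finite range. Bound variables are taken up to renaming. An index, atom or literal is \emph{free} if it contains no bound variable. We write $(\bigOp,\Op,\varepsilon)$ for either $(\bigwedge,\wedge,\top)$ or $(\bigvee,\vee,\bot)$.

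A \emph{schema} is a conjunction $\pi\wedge C$ of a pattern and a constraint, with no free variable but $\n$ and with $C\models\n\geq0$. Each solution of $C$ gives a propositional formula, called a \emph{realization}, by substituting it for $\n$ and writing out the iterations; an empty iteration gives $\varepsilon$. A \emph{model} consists of a solution of $C$ and a valuation of the atoms $P_c$, $c\in\mathbb Z$, that satisfies the corresponding realization.

\begin{definition}
An iteration is \emph{framed} if it has the form $\bigOp_{\vi=k}^{\n+k-t}\pi$ with $k,t\in\mathbb Z$, i.e.\ if its domain is $k\leq\vi\wedge\vi\leq\n+k-t$. It is then non-empty iff $\n\geq t$, and we call $t$ its \emph{threshold}. A schema is \emph{broadly aligned} if all its iterations are framed. It is \emph{regularly nested} if, moreover, they all have the same $k$ and the same $t$.
\end{definition}

\begin{proposition}\label{prop:qe}
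The truth of closed constraints is decidable. A constraint whose only free variable is $\n$ has the same truth value for all large values of $\n$.
\end{proposition}
\begin{proof}
Both claims are clear without quantifiers, and these can be eliminated as usual. A quantifier-free constraint is equivalent to a disjunction of conjunctions of inequalities $e\leq f$. To eliminate $\exists\vx$ from such a conjunction, evaluate the inequalities with $\vx$ on both sides, write the others that contain $\vx$ as $e_p\leq\vx$ or $\vx\leq f_q$, and replace them by all the $e_p\leq f_q$. \qed
\end{proof}

\section{The Proof Procedure \SchDP}\label{sec:procedure}
\subsection{Extension Rules}
The procedure builds a tree. A node carries a triple $(\pi,C,\Lits)$, where $\Lits$ is a finite set of free literals, and stands for the schema $\pi\wedge\bigwedge\Lits\wedge C$. The root carries the input schema, assumed broadly aligned, and $\Lits=\emptyset$. A leaf is \emph{closed}, and is not extended, if $\pi=\bot$ or $C$ is unsatisfiable. The \emph{context} $\Gamma$ of an occurrence in $\pi$ is the conjunction of $C$ and of the domains of the iterations that properly contain it. We state the rules with the restrictions of $\strat$ built in.

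\begin{itemize}
\item \emph{Propositional splitting.} Let $P_e$ be a free atom written in $\pi$. Suppose that one of $P_e$, $\neg P_e$ occurs in every realization of $\pi\wedge C$, and that $\Lits$ contains no $P_f$ or $\neg P_f$ with $C\wedge e=f$ satisfiable. Create two children, adding $P_e$ to $\Lits$ in one and $\neg P_e$ in the other.
\item \emph{Constraint splitting.} Let $\bigOp_{\vi|D}\eta$ occur in $\pi$, with $C\wedge\forall\vi\,\neg D$ satisfiable. In the left child add $\exists\vi\,D$ to $C$. In the right child add $\forall\vi\,\neg D$ and replace the iteration by $\varepsilon$.
\item \emph{Algebraic simplification.} Apply one of the rewrites
\[\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\neg\top\to\bot & \eta\wedge\bot\to\bot & \eta\Op\varepsilon\to\eta & \bigOp_{\vi|D}\varepsilon\to\varepsilon\\
\neg\bot\to\top & \eta\vee\top\to\top & \eta\Op\eta\to\eta &
\end{array}\]
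or rewrite $\bigOp_{\vi|D}\eta$ to $\varepsilon$ if $\Gamma\models\forall\vi\,\neg D$, or to $\eta$ if $\Gamma\models\exists\vi\,D$ and $\vi$ does not occur in $\eta$.
\item \emph{Expansion.} Take an occurrence of a free atom $P_e$ and a literal $P_f$ (resp.\ $\neg P_f$) of $\Lits$ with $\Gamma\wedge e=f$ satisfiable. Replace the occurrence by $\bigwedge_{\vi|e\neq f\wedge\vi=0}P_e$ (resp.\ $\bigvee_{\vi|e\neq f\wedge\vi=0}P_e$), with $\vi$ fresh. We call such an iteration a \emph{guard}.
\item \emph{Unfolding.} If $C\models k\leq e$, rewrite a framed iteration $\bigOp_{\vi=k}^{e}\eta$ to $\eta[e/\vi]\Op\bigOp_{\vi=k}^{e-1}\eta$.
\end{itemize}
Every iteration in the tree is thus framed or a guard. The two other rules of \cite{nested} never apply: \emph{Emptiness} needs a domain that mentions an outer bound variable, and \emph{Interval splitting} a domain with two bounds on the same side. Since $C$ only gets stronger along a branch, the condition of \emph{Propositional splitting} ensures at every node that
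\begin{equation}\label{eq:distinct}
\text{for each solution of $C$, the literals of $\Lits$ have pairwise distinct atoms.}
\end{equation}

\subsection{Looping Detection and Strategy}
A free literal is \emph{pure} in a schema if its complement occurs in no realization. A \emph{reduct} of a node is obtained from its schema in two stages. First the pure literals are replaced by $\top$ (those of $\Lits$ are dropped). Then conjuncts of $C$ that follow from the others are deleted, one at a time, as long as possible. The \emph{Looping} rule closes a leaf $\beta$ if $\beta$ and some node $\alpha$ have reducts $R_\beta$ and $R_\alpha$, containing $\n$, such that
\[R_\beta=R_\alpha[\n-d/\n]\quad\text{syntactically, for some }d>0.\]
In \cite{nested} this is called equality up to a shift, with its pure and constraint-irreducible extensions.

On each branch, the strategy $\strat$ repeats three steps. Each step applies its rules, in any order, until none is applicable:
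\begin{enumerate}
\item \emph{Constraint splitting} on framed iterations;
\item \emph{Constraint splitting} on guards, \emph{Propositional splitting}, \emph{Algebraic simplification} and \emph{Expansion};
\item \emph{Unfolding}.
\end{enumerate}
\emph{Looping} is tried at least at the end of step 2. Trying it more often only shortens branches.

\begin{remark}
This is the calculus as it is used in the termination proof of \cite[Section 5.2]{nested}. That usage departs from the printed definitions on three points, and we follow it, because termination fails otherwise.
\begin{enumerate}
\item[(a)] The domain left by an unfolding is written as an interval again. Repeated operands, redundant conjuncts and pure literals are removed wherever they stand. In particular $\eta\Op\eta\to\eta$ deletes a repeated operand of $\eta_1\Op\cdots\Op\eta_q$ however it is bracketed, as in the Main Lemma of \cite{nested}. Appendix \ref{sec:example} shows why this is needed.
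\item[(b)] The printed definition of the context includes all domains, even that of the iteration being rewritten. Every iteration would then justify its own unfolding, forever. The proof in \cite{nested} tests \emph{Unfolding} against $C$, and removes a guard only once its condition is settled. Our side conditions make this explicit.
\item[(c)] Splitting is limited to atoms written in $\pi$, as is explicitly assumed in \cite{nested}. Otherwise, on $P_\n\wedge\bigvee_{\vi=1}^{\n}P_\vi\wedge\n\geq1$, step 2 could split on $P_1$, derive the case $\n\neq1$, split on $P_2$, derive the case $\n\neq2$, and so on.
\end{enumerate}
\end{remark}

\section{Termination of \SchDP{} for Regularly Nested Schemata}\label{sec:termination}
We first describe the nodes at which step 2 ends, then bound their patterns, and finally find two of them that loop.

\subsection{Alignment Nodes}
As in \cite{nested}, a non-closed node at which step 2 ends is called an \emph{alignment node}.

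\begin{lemma}\label{lem:align}
At an alignment node $(\pi,C,\Lits)$, every iteration is framed and is non-empty for all solutions of $C$, and $\pi$ contains no free atom. In particular, if $\pi$ contains no iteration then $\pi=\top$.
\end{lemma}
\begin{proof}
Step 2 creates no framed iteration and does not weaken $C$. So at its end \emph{Constraint splitting} applies to no iteration at all, i.e.\ $C\models\exists\vi\,D$ for every domain $D$. A guard would then be removed by \emph{Algebraic simplification}, so there is none.

Suppose that a free atom $P_e$ is written in $\pi$. As no iteration is empty, its literal occurs in every realization, and its context allows every solution of $C$. If $\Lits$ contains some $P_f$ or $\neg P_f$ with $C\wedge e=f$ satisfiable, then \emph{Expansion} applies. If not, \emph{Propositional splitting} applies. Either way step 2 has not ended. \qed
\end{proof}

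\begin{lemma}\label{lem:steps}
Every execution of a step of $\strat$ is finite.
\end{lemma}
\begin{proof}
For steps 1 and 2, order lexicographically the triples formed by
\begin{enumerate}
\item[(i)] the number of free atoms written in $\pi$ but not in $\Lits$;
\item[(ii)] the number of possible applications of \emph{Expansion};
\item[(iii)] the size of $\pi$ plus the number of possible applications of \emph{Constraint splitting}.
\end{enumerate}
\emph{Propositional splitting} decreases (i). The other rules increase neither (i) nor (ii). Indeed they keep $\Lits$, create no occurrence of an atom, and never enlarge the set of values of $\n$ allowed by the context of a surviving occurrence (the rewrite $\bigOp_{\vi|D}\eta\to\eta$ requires $\Gamma\models\exists\vi\,D$). Among them, \emph{Expansion} decreases (ii), because it puts $e\neq f$ into the context, and the remaining two decrease (iii).

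In step 3 the constraint is fixed. Let $v$ be its least solution. \emph{Unfolding} applies exactly to the iterations of threshold $t\leq v$, and raises $t$ by one. Give weight $1$ to literals and constants, and let weights add over $\wedge$ and $\vee$. An iteration whose body has weight $w$ gets weight $(u+1)(w+1)$, where $u=\max(0,v+1-t)$. Unfolding it yields a pattern of the smaller weight $w+u(w+1)$, so the weight of $\pi$ decreases. \qed
\end{proof}

\subsection{The Rank of a Pattern}
Going down from the root of a pattern to a leaf, write down the symbols $\wedge,\vee,\bigwedge,\bigvee$ that are met, ignoring guards. We call the resulting word a \emph{path}. A \emph{block} of a path is a maximal run of symbols from $\{\wedge,\bigwedge\}$ or from $\{\vee,\bigvee\}$.

\begin{definition}[Rank]
The \emph{rank} of a path is its number of blocks plus its number of iteration symbols. The rank of a pattern is the largest rank of its paths.
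\end{definition}

\begin{lemma}\label{lem:rank}
No rule increases the rank of the pattern.
\end{lemma}
\begin{proof}
Each new path comes from an old one either by deleting zero or more symbols or, in the case of \emph{Unfolding}, by replacing one symbol $\bigOp$ with $\Op$ or with ${\Op}\bigOp$. Neither operation adds a block or an iteration symbol. \qed
\end{proof}

A pattern is \emph{repetition-free} if none of its subpatterns $\eta_1\Op\cdots\Op\eta_q$, however bracketed, has two equal operands. This holds at alignment nodes, since \emph{Algebraic simplification} does not apply there.

\begin{lemma}\label{lem:finite}
Given finitely many literals and finitely many heads $\bigOp_{\vi=k}^{e}$, the set $X_h$ of repetition-free patterns of rank at most $h$ built from them is finite.
\end{lemma}
\begin{proof}
$X_0$ consists of the literals, $\top$ and $\bot$. Suppose that $X_h$ is finite. Then so is the set $Y$ formed by $X_h$ and the iterations whose body is in $X_h$. Every literal, constant or iteration of $X_{h+1}$ is in $Y$. Any other member of $X_{h+1}$ can be written $\eta_1\Op\cdots\Op\eta_q$, where no $\eta_p$ has $\Op$ at its root. An operand $\eta_p$ that is not a literal, a constant or an iteration has the dual connective at its root. Its paths then have one block fewer than in the whole pattern, so it is in $X_h$. Thus the $\eta_p$ are distinct elements of $Y$, and there are finitely many ways to choose, order and bracket them. \qed
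\end{proof}

\subsection{Main Proof}
\begin{theorem}\label{thm:main}
The strategy $\strat$ terminates on all broadly aligned schemata, and in particular on all regularly nested ones.
\end{theorem}
\begin{proof}
Suppose not. By K\"onig's lemma the tree has an infinite branch. By Lemma \ref{lem:steps} this branch goes through infinitely many alignment nodes $\alpha_r=(\pi_r,C_r,\Lits_r)$, $r\geq0$. Each $\pi_r$ contains an iteration, since no extension rule applies to $\top$.

\smallskip\noindent\emph{Thresholds.}
For $r\geq1$, let $t_r$ be one more than the least solution of $C_{r-1}$. By Lemma \ref{lem:align} all thresholds in $\pi_{r-1}$ are less than $t_r$, so step 3 ends with all thresholds equal to $t_r$. These are still the thresholds in $\pi_r$, whence $C_r\models\n\geq t_r$ and $1\leq t_1<t_2<\cdots$. As $C_{r-1}\not\models\n\geq t_r$, step 1 splits at least once between $\alpha_{r-1}$ and $\alpha_r$. The branch takes the left child, because $C_r$ is satisfiable. So $C_r$ has a conjunct
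\[N_r=\exists\vi\,(k\leq\vi\wedge\vi\leq\n+k-t_r).\]

\noindent\emph{Change of variable.}
Choose $M$ such that $|k|\leq M$ and $|c|\leq M$ for every lower bound $k$ and every index $c$ or $\vx+c$ of the input pattern. The rules create no new lower bound and no new non-free literal. Take any $r\geq1$ so large that $t_r$ exceeds the thresholds of the input, and that the input constraint has a constant truth value on $\n\geq t_r$ (Proposition \ref{prop:qe}). Express everything in the variable
\[\m=\n-t_r.\]
Then $N_r$ means $\m\geq0$, and the iterations of $\pi_r$ have heads $\bigOp_{\vi=k}^{\m+k}$. A free index met on the branch up to $\alpha_r$ either comes from the input, or arose from some $\vi+c$ by substituting $\n+k-t$ for $\vi$, with $t<t_r$. Hence it is an integer in $[-M,M]$, or it is $\m+a$ with $a\geq-2M$. Call it \emph{far} if it is $\m+a$ with $a>2M$, and \emph{near} otherwise. There are finitely many near indices.

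We claim that $\alpha_r$ has a reduct which, written in $\m$, lies in a finite set independent of $r$. We check its three components.
\begin{itemize}
\item \emph{Pattern.} By Lemma \ref{lem:align}, $\pi_r$ has no free literal, so it is unchanged in the reduct. By Lemma \ref{lem:rank} its rank is at most the rank $h$ of the input. Name its bound variables $\vi_1,\dots,\vi_h$ according to their nesting depth. It is then built from heads $\bigOp_{\vi_p=k}^{\m+k}$ and literals $P_{\vi_p+c}$, $\neg P_{\vi_p+c}$, with $|k|,|c|\leq M$ and $P$ from the input. Lemma \ref{lem:finite} leaves finitely many possibilities.
\item \emph{Literals.} All indices in a realization of $\pi_r$ are at most $\m+2M$. Together with (\ref{eq:distinct}), this shows that the literals of $\Lits_r$ with a far index are pure. Only literals with a near index remain.
\item \emph{Constraint.} Each conjunct of $C_r$ comes from the input constraint, from a framed iteration of threshold at most $t_r$, or from a guard. In the last case it is equivalent to $e\neq f$ or $e=f$, for free indices $e,f$. The constraints of the first two kinds have a constant truth value on $\m\geq0$. So do those of the third kind when $e$ or $f$ is far: either $e-f$ is constant, or one index exceeds $2M$ while the other is an integer in $[-M,M]$. Since $C_r$ has a solution, which satisfies $\m\geq0$, all these constant values are \emph{true}. So all these conjuncts follow from $N_r$, and we delete them, keeping $N_r$ itself. Completing the reduction removes duplicates. What remains is a list of distinct conjuncts, each of which is $\exists\vi\,(k\leq\vi\wedge\vi\leq\m+k)$ with $|k|\leq M$, or comes from a guard with two near indices. There are finitely many such lists.
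\end{itemize}
By the pigeonhole principle, there are $r<s$ and reducts $R_r$, $R_s$ of $\alpha_r$, $\alpha_s$ with $R_s[\m+t_s/\n]=R_r[\m+t_r/\n]$. This says that $R_s=R_r[\n-d/\n]$ with $d=t_s-t_r>0$. So \emph{Looping} closes the branch at $\alpha_s$, a contradiction. \qed
\end{proof}

\begin{corollary}
Satisfiability is decidable for broadly aligned schemata, hence for regularly nested ones.
\end{corollary}
\begin{proof}
Run $\strat$, applying \emph{Looping} only between alignment nodes. The semantic side conditions, including purity, can be written as closed constraints, so they are decidable by Proposition \ref{prop:qe}. We show that the input is satisfiable iff the resulting finite tree has a non-closed leaf.

The models of an inner node are exactly the models of its children. Indeed a splitting distinguishes two exhaustive cases, and a rewrite preserves the truth value of the rewritten subpattern whenever its context and $\Lits$ hold. A non-closed leaf is an alignment node to which \emph{Unfolding} does not apply, so its pattern is $\top$ by Lemma \ref{lem:align}. It has a model by (\ref{eq:distinct}), and so does the root.

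Conversely, suppose that the root has a model. Among the models of all nodes choose one with the least value $v\geq0$ of $\n$. It is a model of some leaf $\beta$, which could only have been closed by \emph{Looping}, say with $R_\beta=R_\alpha[\n-d/\n]$. In that case the same valuation satisfies $R_\alpha$ for $\n=v-d$. Make the dropped pure literals of $\alpha$ true. This falsifies no literal of the realization, so it gives a model of $\alpha$, contradicting the choice of $v$. Hence $\beta$ is not closed. \qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}
The termination of \SchDP{} on regularly nested schemata rests on one invariant, the rank. Equal bounds need not be assumed, because the first unfolding phase equalizes the thresholds. Theorem \ref{thm:main} therefore also contains the down-aligned, up-aligned and broadly aligned extensions of \cite[Section 5.3]{nested}.

The calculus, the strategy, the focus on alignment nodes, and the ideas that old literals become pure and old constraints redundant are due to Aravantinos, Caferra and Peltier \cite{nested}. Lemmata \ref{lem:align} and \ref{lem:steps} have counterparts in their paper. Our contribution is the rank argument, which replaces the traced calculus and the Main Lemma, and the single change of variable, which replaces the theory of finiteness up to a shift.

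Counting expressions modulo associativity, commutativity and idempotence goes back to Brzozowski's derivatives of regular expressions \cite{brzozowski}, which Traytel \cite{traytel} carried over to formulae of weak monadic second-order logic. A round of $\strat$ behaves much like such a derivative. Lemma \ref{lem:finite} is a syntactic form of the familiar count of formulae of bounded quantifier rank \cite{ef}.

Decidability alone can be reached in other ways. The authors of \cite{nested} later proved it for the larger class of bound-linear schemata \cite{jair}, by a reduction to the regular schemata of \cite{tab09} followed by a termination proof for a different calculus. One can also read a regularly nested schema as a property of finite words and appeal to B\"uchi's theorem \cite{buchi}. Both routes depend on another decision procedure, and neither shows that \SchDP{} terminates.

We have not treated iterations whose upper bound depends on an outer bound variable, for which \cite{nested} sketches termination of a modified strategy. The rank does not depend on the bounds, so it may be of use there too.

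\appendix
\section{An Example of a Looping Branch}\label{sec:example}
Put $A_t=\bigvee_{\vj=1}^{\n+1-t}Q_\vj$ and $B_t=\bigwedge_{\vi=1}^{\n+1-t}(P_\vi\vee A_t)$. The schema (\ref{eq:example}) is $B_1\wedge\n\geq1$. Its rank is $4$, since the path to $Q_\vj$ has two blocks and two iteration symbols. The root is an alignment node, and step 3 turns its pattern into
\[\big(P_\n\vee(Q_\n\vee A_2)\big)\wedge\bigwedge_{\vi=1}^{\n-1}\big(P_\vi\vee(Q_\n\vee A_2)\big),\]
which still has rank $4$. Follow the branch on which the iterations stay non-empty and every split atom is false. The next alignment node has pattern $A_2\wedge B_2$. One more round produces $A_3\wedge(A_3\wedge B_3)$, which simplifies to $A_3\wedge B_3$. At both nodes all the recorded literals are pure, and the constraints reduce to $\exists\vi\,(1\leq\vi\wedge\vi\leq\n-1)$ and $\exists\vi\,(1\leq\vi\wedge\vi\leq\n-2)$ respectively. So \emph{Looping} applies with $d=1$. If repeated operands could not be deleted across brackets, each round would add a copy of $A_t$, and the pattern would never repeat.

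\end{document}
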